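\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\lD}{\lambda^{\mathcal{DD}}}
\newcommand{\lN}{\lambda^{\mathcal{NN}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf A Short Proof of Non-convergence for the Principal Eigenvalue
of an Elliptic Operator with Large Advection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bai, Xu, Zhang and Zhou showed that the Neumann principal eigenvalue of
\[
-\Delta\varphi-2s\nabla m\cdot\nabla\varphi+c(x)\varphi=\lambda(s)\varphi
\]
in a ball can fail to converge as $s\to+\infty$. Their potential $m$ is of class
$C^1$ and results from infinitely many successive modifications. We give a short
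proof of their theorem with the explicit potential $m=e^{-1/t^2}\sin(\pi/t)$,
where $t$ is the distance to an annulus. At $s=e^{(n+1)^2}$, an energy estimate
for even $n$ and a cutoff for odd $n$ show that $\lambda(s)$ is close to the
Dirichlet and the Neumann eigenvalue of the annulus, respectively. The advection
can be taken of class $C^\infty$ and does not depend on the dimension or on the
admissible coefficient $c$.

\medskip
\noindent\textbf{AMS Subject Classification}: 35P15, 35P20, 34L15.
\end{abstract}

\section{Introduction}

Principal eigenvalues of elliptic operators govern the validity of the maximum
principle \cite{BNV} and the speed of reaction-diffusion fronts \cite{BHN}. The
influence of a strong flow on such phenomena leads to the problem
\begin{equation}\label{general}
\left\{
\begin{array}{ll}
-\Delta\varphi-2s\mathbf v\cdot\nabla\varphi+c(x)\varphi=\lambda(s)\varphi,
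 & x\in\Omega,\\
\nabla\varphi\cdot\mathbf n=0, & x\in\partial\Omega,
\end{array}\right.
\end{equation}
with $\Omega\subset\mathbb R^d$ bounded and smooth, $d\ge1$ and
$c\in C(\bar\Omega)$. Its principal eigenvalue $\lambda(s)$ stays between
$\min c$ and $\max c$, and one asks whether it has a limit as $s\to+\infty$.

The answer is positive for several classes of fields. Berestycki, Hamel and
Nadirashvili \cite{BHN} treated divergence free fields tangent to the boundary.
For $\mathbf v=\nabla m$, where $m$ has only non-degenerate critical points, Chen
and Lou \cite{CL} identified the limit as the least value of $c$ at a local
maximum of $m$. Peng and Zhou \cite{PZ} obtained convergence in one dimension
when $m'$ has finitely many sign changes. In their formula, an interval on which
$m$ is constant contributes its own principal eigenvalue, with a Dirichlet
condition at an endpoint beyond which $m$ rises and a Neumann condition at an
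endpoint beyond which $m$ falls. Liu, Lou and Zhou \cite{LLZ} proved convergence
for planar fields under assumptions on the limit sets of the flow.

The first counterexample is due to Bai, Xu, Zhang and Zhou \cite{BXZZ}. They
introduce two classes of oscillating radial potentials that vanish on an annulus,
and prove that $\lambda(s)$ tends to the Dirichlet eigenvalue of the annulus for
one class and to its Neumann eigenvalue for the other. They then switch between
the classes infinitely often, control each switch by the continuity of $\lambda$
in $m$, and pass to a $C^1$ limit. The later paper of Bai, Wang, Xu, Zhang and
Zhou \cite{BWXZZ} follows the same plan and adds an application to a
reaction-diffusion model. Zhang \cite{Z} recently used an iteration of this kind
to obtain non-convergence in the small diffusion limit.

The aim of this paper is to prove the theorem of \cite{BXZZ} directly. As there,
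$\Omega=B_1(0)$, $\mathbf v=\nabla m$, and both $m$ and $c$ are functions of
$r=|x|$, so that \eqref{general} reads
\begin{equation}\label{eq}
\left\{
\begin{array}{l}
-\varphi''-\frac{d-1}{r}\varphi'-2sm'(r)\varphi'+c(r)\varphi=\lambda(s)\varphi,
\quad 0<r<1,\\
\varphi'(0)=\varphi'(1)=0.
\end{array}\right.
\end{equation}
Fix $0<a<b<1$. The statement involves two auxiliary eigenvalues and one
hypothesis.

\begin{definition}
Let $\lD$ and $\lN$ be the principal eigenvalues of
$-\frac{d^2}{dr^2}-\frac{d-1}{r}\frac{d}{dr}+c(r)$ on $(a,b)$ with,
respectively, Dirichlet and Neumann conditions at both endpoints. Equivalently,
they are the minima of
\begin{equation}\label{inner}
\frac{\int_a^b r^{d-1}\left(|u'|^2+cu^2\right)dr}{\int_a^b r^{d-1}u^2\,dr}
\end{equation}
over the nonzero functions in $H_0^1(a,b)$ and in $H^1(a,b)$.
\end{definition}

\noindent\textbf{(H)}\quad $c(r)\ge\lD$ for $r\in[0,a]\cup[b,1]$.

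\medskip
Write $t=t(r)=\dist(r,[a,b])$ and set
\begin{equation}\label{m0}
m_0(r)=
\begin{cases}
e^{-1/t^2}\sin(\pi/t), & r\in[0,a)\cup(b,1],\\
0, & r\in[a,b].
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $d\ge 1$ and let $c\in C([0,1])$ satisfy {\rm(H)}. The function $m_0$ belongs
to $C^\infty([0,1])$ and changes sign infinitely often. If $m=m_0$, or more
generally if $m\in C^1([0,1])$ agrees with $m_0$ in a neighborhood of $[a,b]$,
then the principal eigenvalue of \eqref{eq} satisfies
\[
\liminf_{s\to+\infty}\lambda(s)=\lN<\lD=\limsup_{s\to+\infty}\lambda(s).
\]
In particular, $\lambda(s)$ has no limit as $s\to+\infty$.
\end{theorem}

This contains \cite[Theorem 1.1]{BXZZ}, which takes
$[a,b]=[\frac13,\frac23]$, assumes strict inequality in (H), and yields a $C^1$
potential whose construction depends on $c$. If $m_0$ is multiplied by a function
in $C_c^\infty(0,1)$ equal to $1$ near $[a,b]$, the resulting field
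$\nabla\big(m(|x|)\big)$ is smooth in the whole ball, including the origin.

The idea of the proof is to examine just one value $s_n$ of $s$ for each arch of
$m_0$. The amplitudes decay so fast that $s_nm_0$ is large on part of the $n$-th
arch and bounded by $1$ between that arch and $[a,b]$ (Section \ref{S:pre}). A
positive arch forces the eigenfunction to be small at $a$ and $b$ (Section
\ref{S:D}). A negative arch lets us cut off a test function at almost no cost
(Section \ref{S:N}). The arches farther from $[a,b]$ need no estimate: in the
first case (H) gives their contribution the right sign, and in the second the
test function vanishes on them. Section \ref{S:proof} collects the conclusions.
We thus dispense with the two classes of potentials, the limit measure, the sums
and products over infinitely many oscillations, the continuity lemma and the
iteration of \cite{BXZZ,BWXZZ}.

Although no result of those papers is used, several ideas come from \cite{BXZZ},
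building on \cite{PZ}. These are the alternation between $\lD$ and $\lN$ through
the sign of $m$ near a flat interval, the use of the weighted energy to force
Dirichlet values, and the use of extended eigenfunctions of $(a,b)$ as test
functions. Nested wells of alternating type on separated scales also appear in
van Enter and Ruszel's example \cite{ER} of Gibbs measures without a
zero-temperature limit.

\section{Preliminaries}\label{S:pre}

From now on $c$ and $m$ are as in Theorem \ref{main}. Adding a constant to $c$
shifts $\lambda(s)$, $\lD$ and $\lN$ by that constant and preserves (H), so we
assume $c\ge1$.

With the weight $w_s(r)=r^{d-1}e^{2sm(r)}$, equation \eqref{eq} takes the form
$-(w_s\varphi')'+cw_s\varphi=\lambda(s)w_s\varphi$, and Rayleigh's formula gives
\begin{equation}\label{rayleigh}
\lambda(s)=\min_{u\ne0}
\frac{\int_0^1w_s\left(|u'|^2+cu^2\right)dr}{\int_0^1w_su^2\,dr}.
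\end{equation}
Here $u$ ranges over the functions with $u(|x|)\in H^1(B_1(0))$, and the
principal eigenfunction is a minimizer. Note that $w_s=r^{d-1}$ on $[a,b]$.

We also recall that
\begin{equation}\label{gap}
\lN<\lD.
\end{equation}
Indeed, $\lN\le\lD$ by \eqref{inner}. In case of equality, a Dirichlet
eigenfunction $u$ would also minimize \eqref{inner} over $H^1(a,b)$. It would
then satisfy $u(a)=u'(a)=0$, and so vanish identically by uniqueness for linear
ordinary differential equations.

\begin{definition}
For an integer $n\ge1$, let $s_n=e^{(n+1)^2}$ and
\[
K_n=\Big\{r:\ 0<t(r)\le\frac1n\Big\},\qquad
L_n=\Big\{r\in K_n:\ n+\frac16\le\frac1{t(r)}\le n+\frac12\Big\}.
\]
\end{definition}

We only consider $n$ so large that $K_n\subset(a/2,1)$ and $m=m_0$ on $K_n$. The
set $L_n$ consists of two intervals, one on each side of $[a,b]$, of length
\[
\ell_n=\frac1{n+\frac16}-\frac1{n+\frac12}\ge\frac1{6n^2}.
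\]
The letter $C$ stands for positive constants that depend only on $a,b,d$ and $c$.

\begin{lemma}\label{weights}
For large $n$,
\begin{align}
w_{s_n}&\ge C^{-1}\ \text{ on }[a,b]\cup K_n,
&w_{s_n}&\ge C^{-1}e^{n}\ \text{ on }L_n,
&&\text{if $n$ is even},\label{even}\\
w_{s_n}&\le C\ \text{ on }[a,b]\cup K_n,
&w_{s_n}&\le e^{-n}\ \text{ on }L_n,
&&\text{if $n$ is odd}.\label{odd}
\end{align}
\end{lemma}

\begin{proof}
Let $r\in K_n$ and $\tau=1/t(r)\ge n$. Then
\[
(-1)^n\,2s_nm(r)=2e^{(n+1)^2-\tau^2}\sin\big(\pi(\tau-n)\big).
\]
The right side is nonnegative for $n\le\tau\le n+1$ and has absolute value at
most $2$ for $\tau\ge n+1$. Hence it is at least $-2$ on $K_n$. On $L_n$ the sine
is at least $\frac12$ and $(n+1)^2-\tau^2\ge n$, so the right side is at least
$e^n\ge n$. The claims follow because $m=0$ on $[a,b]$ and
$(a/2)^{d-1}\le r^{d-1}\le1$ on $[a,b]\cup K_n$.
\end{proof}

\section{Limit of the principal eigenvalue for even $n$}\label{S:D}

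\begin{theorem}\label{dirichlet}
We have $\lambda(s)\le\lD$ for every $s>0$, and
$\lambda(s_n)\ge\lD-Cn^{-1/2}$ for large even $n$.
\end{theorem}

\begin{proof}
\textbf{Upper bound.} Extend a Dirichlet eigenfunction of $(a,b)$ for $\lD$ by
zero and insert it in \eqref{rayleigh}.

\smallskip
\textbf{Lower bound.} Let $\varphi$ be the principal eigenfunction for $s=s_n$,
normalized by $\int_0^1w_{s_n}\varphi^2dr=1$. Since $c\ge1$,
\[
\int_0^1w_{s_n}\left(|\varphi'|^2+\varphi^2\right)dr\le\lambda(s_n)\le\lD,
\]
and \eqref{even} yields
\begin{equation}\label{energy}
\int_{[a,b]\cup K_n}\left(|\varphi'|^2+\varphi^2\right)dr\le C,
\qquad
\int_{L_n}\varphi^2\,dr\le Ce^{-n}.
\end{equation}
By the second inequality, the left interval of $L_n$ contains a point $\xi$ with
$\varphi(\xi)^2\le Ce^{-n}/\ell_n\le Cn^2e^{-n}$. Since $0<a-\xi\le1/n$, the
first inequality and the Cauchy--Schwarz inequality give
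\[
|\varphi(a)|\le|\varphi(\xi)|+\int_\xi^a|\varphi'|\,dr
\le Cne^{-n/2}+Cn^{-1/2}\le Cn^{-1/2}.
\]
The right interval of $L_n$ gives the same bound for $|\varphi(b)|$. Therefore the
affine function $h$ that agrees with $\varphi$ at $a$ and $b$ satisfies
$\|h\|_{H^1(a,b)}\le Cn^{-1/2}$.

The quadratic form
\[
Q(u)=\int_a^br^{d-1}\left(|u'|^2+(c-\lD)u^2\right)dr
\]
is bounded on $H^1(a,b)$, and it is nonnegative on $H^1_0(a,b)$ by the definition
of $\lD$. In particular $Q(\varphi-h)\ge0$. Using (H) to discard the integral
outside $[a,b]$, and then \eqref{energy}, we conclude that
\begin{align*}
\lambda(s_n)-\lD
&=\int_0^1w_{s_n}\left(|\varphi'|^2+(c-\lD)\varphi^2\right)dr\ \ge\ Q(\varphi)\\
&\ge Q(\varphi-h)-C\|h\|_{H^1(a,b)}\|2\varphi-h\|_{H^1(a,b)}
\ \ge\ -Cn^{-1/2}.\qedhere
\end{align*}
\end{proof}

\section{Limit of the principal eigenvalue for odd $n$}\label{S:N}

\begin{theorem}\label{neumann}
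We have $\lambda(s)\ge\lN$ for every $s>0$, and
$\lambda(s_n)\le\lN+Cn^{-1}$ for large odd $n$.
\end{theorem}

\begin{proof}
\textbf{Lower bound.} Every $u$ admissible in \eqref{rayleigh} satisfies
\[
\int_0^1w_s\left(|u'|^2+(c-\lN)u^2\right)dr\ge0.
\]
Indeed, the integral over $[a,b]$ is nonnegative by the definition of $\lN$, and
elsewhere the integrand is nonnegative by (H) and \eqref{gap}.

\smallskip
\textbf{Upper bound.} Let $\psi$ be a Neumann eigenfunction of $(a,b)$ for $\lN$
with $\int_a^br^{d-1}\psi^2dr=1$. Extend it by the constant $\psi(a)$ to the left
and by $\psi(b)$ to the right. Let $\chi_n$ be the continuous function that
equals $1$ between the two intervals of $L_n$, is affine on each of them, and
vanishes beyond them. Put $u=\chi_n\psi$.

On $[a,b]$ we have $u=\psi$, so the denominator in \eqref{rayleigh} is at least
$1$. Outside $[a,b]$, the function $u$ is bounded by $C$ and vanishes off $K_n$,
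while $u'$ is bounded by $C/\ell_n$ and vanishes off $L_n$. The numerator in
\eqref{rayleigh} is positive, $|K_n|=2/n$ and $|L_n|=2\ell_n$, so \eqref{odd}
gives
\begin{align*}
\lambda(s_n)
&\le\lN+\int_{K_n}w_{s_n}cu^2\,dr+\int_{L_n}w_{s_n}|u'|^2\,dr\\
&\le\lN+\frac Cn+\frac{Ce^{-n}}{\ell_n}\ \le\ \lN+\frac Cn.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S:proof}

Each derivative of $e^{-1/t^2}\sin(\pi/t)$ is bounded by $e^{-1/t^2}$ times a
polynomial in $1/t$, and so tends to zero as $t\to0^+$. Thus
$m_0\in C^\infty([0,1])$. It changes sign at $a-1/k$ and $b+1/k$ for every large
integer $k$.

By Theorems \ref{dirichlet} and \ref{neumann}, we have $\lN\le\lambda(s)\le\lD$
for all $s>0$, and
\[
\lim_{k\to+\infty}\lambda(s_{2k})=\lD,\qquad
\lim_{k\to+\infty}\lambda(s_{2k+1})=\lN.
\]
Since $s_n\to+\infty$, the upper and lower limits of $\lambda(s)$ are $\lD$ and
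$\lN$, and these differ by \eqref{gap}. \qed

\begin{thebibliography}{9}

\bibitem{BWXZZ}
X. Bai, Z.-A. Wang, X. Xu, K. Zhang and M. Zhou,
\emph{Non-convergence of the principal eigenvalue of elliptic operators for large
advection}, arXiv:2507.04418 (2025).

\bibitem{BXZZ}
X. Bai, X. Xu, K. Zhang and M. Zhou,
\emph{A counterexample for the principal eigenvalue of an elliptic operator with
large advection}, arXiv:2311.06475 (2023).

\bibitem{BHN}
H. Berestycki, F. Hamel and N. Nadirashvili,
\emph{Elliptic eigenvalue problems with large drift and applications to nonlinear
propagation phenomena}, Comm. Math. Phys. \textbf{253} (2005), 451--480.

\bibitem{BNV}
H. Berestycki, L. Nirenberg and S. R. S. Varadhan,
\emph{The principal eigenvalue and maximum principle for second-order elliptic
operators in general domains}, Comm. Pure Appl. Math. \textbf{47} (1994), 47--92.

\bibitem{CL}
X. Chen and Y. Lou,
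\emph{Principal eigenvalue and eigenfunctions of an elliptic operator with large
advection and its application to a competition model},
Indiana Univ. Math. J. \textbf{57} (2008), 627--658.

\bibitem{ER}
A. C. D. van Enter and W. M. Ruszel,
\emph{Chaotic temperature dependence at zero temperature},
J. Stat. Phys. \textbf{127} (2007), 567--573; arXiv:math-ph/0609024.

\bibitem{LLZ}
S. Liu, Y. Lou and M. Zhou,
\emph{Principal eigenvalue for some elliptic operators with large drift: Neumann
boundary conditions}, arXiv:2405.09031 (2024).

\bibitem{PZ}
R. Peng and M. Zhou,
\emph{Effects of large degenerate advection and boundary conditions on the
principal eigenvalue and its eigenfunction of a linear second-order elliptic
operator}, Indiana Univ. Math. J. \textbf{67} (2018), 2523--2568;
arXiv:1611.08748.

\bibitem{Z}
K. Zhang,
\emph{Regularity effects on the small-diffusion asymptotics of the principal
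eigenvalue: non-convergence and convergence}, arXiv:2610.37259 (2026).

\end{thebibliography}
\end{document}
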